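\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Global multiplicity and the turning point for singular-superlinear Schr\"odinger equations with indefinite-sign potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the whole range of existence and multiplicity of positive solutions for
$$-\Delta u+V(x)u=\lambda a(x)u^{-\gamma}+b(x)u^{p}\quad\mbox{in }\R^N,$$
where $\gamma>0$, $p>1$ is subcritical, $V$ is confining and $b\in L^\infty(\R^N)$ may change sign. There is a $\Lambda>0$ such that the equation has at least two solutions for $0<\lambda<\Lambda$, exactly one for $\lambda=\Lambda$ and none for $\lambda>\Lambda$. The two solutions collapse at $\Lambda$ along an analytic quadratic fold, which proves a conjecture of Santos, Alves and Silva. Examples show that there may be infinitely many solutions for every $\lambda<\Lambda$, and that the second solution may be lost if $V$ is constant or $p$ is critical. The proofs use a change of unknown that removes the singularity, and a concavity property in the variable $u^{1-p}$ that holds whatever the sign of $b$.
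\end{abstract}

\section{Introduction}

This paper is about the number of solutions, for each $\lambda>0$, of the problem
\begin{equation}\tag{$P_\lambda$}
\left\{\begin{aligned}
&-\Delta u+V(x)u=\lambda a(x)u^{-\gamma}+b(x)u^p\quad\mbox{in }\R^N,\\
&u>0,\quad u\in X:=\Big\{u\in H^1(\R^N):\int Vu^2<\infty\Big\},
\end{aligned}\right.
\end{equation}
where $N\ge3$, $a>0$ and $b$ may change sign. We give $X$ the inner product $(u,\psi)=\int\nabla u\nabla\psi+Vu\psi$ and the corresponding norm $\|\cdot\|$. A solution is a function $u\in X$, positive a.e., such that $au^{-\gamma}\psi\in L^1(\R^N)$ and
$$(u,\psi)=\lambda\int au^{-\gamma}\psi+\int bu^p\psi\quad\mbox{for all }\psi\in X.$$

The model for global results is the theorem of Ambrosetti-Brezis-Cerami \cite{ABC} on concave-convex problems in bounded domains. It gives a threshold with two solutions below it, at least one at it and none above it. Haitao \cite{H} proved the analogue for the singular equation in a bounded domain with $a=b=1$ and $\gamma<1$; see Hirano-Saccon-Shioji \cite{HSS} for larger $\gamma$. When $b$ changes sign, Yijing-Shujie \cite{SL} (in bounded domains) and Liu-Guo-Liu \cite{LL} (in $\R^N$) found two solutions for small values of the parameter.

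To our knowledge, the best result for $(P_\lambda)$ is that of Santos-Alves-Silva \cite{SAS}. To recall it, put
$$\cA(u)=\int a|u|^{1-\gamma},\qquad \cB(u)=\int b|u|^{p+1},\qquad k=\frac{1+\gamma}{p-1},\qquad q=k+1=\frac{p+\gamma}{p-1}.$$
For $\gamma<1$ the energy is $\Phi_\lambda(u)=\frac12\|u\|^2-\frac{\lambda}{1-\gamma}\cA(u)-\frac1{p+1}\cB(u)$. The Nehari extremal value of Il'yasov \cite{I1} and the zero-energy value are
\begin{equation}\label{nehari}
\lambda_*=\frac{k^k}{q^q}\inf_{u\ge0,\ \cB(u)>0}\frac{\|u\|^{2q}}{\cA(u)\cB(u)^k},\qquad
\hat\lambda=(1-\gamma)\frac{(p+1)^k}{2^q}\lambda_*<\lambda_* .
\end{equation}
The hypotheses of \cite{SAS} are $0<\gamma<1<p<2^*-1$, $0<a\in L^{2/(1+\gamma)}(\R^N)$, $b\in L^\infty(\R^N)$, $b^+\ne0$, and
\begin{itemize}
\item[$(V)_0$] $V$ is continuous, $\inf V>0$, and $|\{V\le M\}|<\infty$ for every $M>0$;
\item[$(D)$] $(a/b)^{1/(p+\gamma)}\notin X$ in case $b>0$ a.e.
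\end{itemize}
Their main theorem gives two solutions for $0<\lambda<\lambda_*+\epsilon$, with an unspecified $\epsilon>0$. They also proved non-existence for large $\lambda$ when $b$ is positive and $a$ is bounded on some open set. For the range left between these results, they conjectured a bifurcation point at which the two solutions collapse. Related work includes the saddle-node points found by Il'yasov \cite{I2} for concave-convex systems with a non-negative convex term, and the sharp existence threshold of de Albuquerque-Carvalho-Silva-Silva \cite{ACSS} for a different singular problem.

We close this gap and prove the conjecture, under weaker assumptions:
\begin{itemize}
\item[$(H)$] $\gamma>0$, $1<p\le2^*-1$, $V$ is continuous, $\inf V>0$, $b\in L^\infty(\R^N)$, $b^+\neq0$, $0<a\in L^1_{loc}(\R^N)$;
\item[$(A)$] if $\gamma<1$, then $\cA(u)<\infty$ for all $u\in X$; if $\gamma\ge1$, then $\cA(\zeta)<\infty$ for some $0<\zeta\in X$.
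\end{itemize}
Condition $(A)$, which for $\gamma>1$ is that of Sun-Zhang \cite{SZ}, is necessary for a solution to exist at all. Indeed, a solution $u$ has $\cA(u)<\infty$, and $|\psi|^{1-\gamma}\le u^{1-\gamma}+u^{-\gamma}|\psi|$ when $\gamma<1$. For the second solution we use
\begin{itemize}
\item[$(K)$] the embedding of $X$ into $L^{p+1}(\R^N,b^+dx)$ is compact.
\end{itemize}
This holds if $p<2^*-1$ and either $(V)_0$ holds or $b^+$ vanishes at infinity. So the hypotheses of \cite{SAS}, even without $(D)$, imply $(H)$, $(A)$ and $(K)$. We call a solution $u$ \emph{stable} if
$$\|\psi\|^2+\gamma\lambda\int au^{-\gamma-1}\psi^2\ge p\int bu^{p-1}\psi^2\quad\mbox{for all }\psi\in X.$$

Our main result is

\begin{theorem}\label{T1}
Assume $(H)$ and $(A)$. There exists $\Lambda\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[$a)$] Problem $(P_\lambda)$ has exactly one solution for $\lambda=\Lambda$ and no solution for $\lambda>\Lambda$.
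\item[$b)$] For $0<\lambda\le\Lambda$ there is exactly one stable solution $u_\lambda$, and any other solution is larger a.e. The map $\lambda\mapsto u_\lambda\in X$ is increasing, analytic on $(0,\Lambda)$ and continuous on $(0,\Lambda]$, and $\|u_\lambda\|\to0$ as $\lambda\to0$.
\item[$c)$] In a neighborhood of $(\Lambda,u_\Lambda)$ in $\R\times X$, the solutions form an analytic curve
$$\lambda(s)=\Lambda-c_0s^2+O(s^3),\qquad u(s)=u_\Lambda+se+O(s^2),\qquad c_0>0,\quad 0<e\in X.$$
\item[$d)$] If $(K)$ holds, then for every $0<\lambda<\Lambda$ there is a second solution $w_\lambda>u_\lambda$. Moreover, $\inf_\lambda\|w_\lambda\|>0$ and $w_\lambda\to u_\Lambda$ in $X$ as $\lambda\uparrow\Lambda$. For each $M>\|u_\Lambda\|$ there is a $\delta>0$ such that $u_\lambda$ and $w_\lambda$ are the only solutions of norm at most $M$ when $\Lambda-\delta<\lambda<\Lambda$.
\end{itemize}
\end{theorem}

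The second result describes the energies and compares $\Lambda$ with $\lambda_*$.

\begin{theorem}\label{T2}
Assume $(H)$, $(A)$ and $\gamma<1$.
\begin{itemize}
\item[$a)$] For $0<\lambda\le\Lambda$, $u_\lambda$ is the unique ground state solution. Its energy is negative and strictly decreasing in $\lambda$.
\item[$b)$] If $(K)$ holds, $w_\lambda$ can be chosen so that $\Phi_\lambda(w_\lambda)$ is strictly decreasing on $(0,\Lambda)$ and negative on $(\hat\lambda,\Lambda)$.
\item[$c)$] We have $\Lambda\ge\lambda_*$. If $(D)$ holds, then $\Lambda>\lambda_*$, and $\frac{d^2}{dt^2}\Phi_\lambda(tu)|_{t=1}>0$ for all solutions $(\lambda,u)$ near $(\Lambda,u_\Lambda)$.
\end{itemize}
\end{theorem}

The third shows that neither the bound $M$ nor the hypothesis $(K)$ can be removed from Theorem \ref{T1} $d)$.

\begin{theorem}\label{T3}
Let $0<\gamma<1$.
\begin{itemize}
\item[$a)$] If $1<p<2^*-1$, $V=1+|x|^2$, $a=(1+|x|)^{-N}$ and $b=\sin|x|$, then $(P_\lambda)$ has an unbounded sequence of solutions for every $0<\lambda<\Lambda$.
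\item[$b)$] If $1<p\le2^*-1$, $V=1$, $b=\arctan x_1$ and $a=\chi^{1+\gamma}$ with $\chi=\exp(-\sqrt{1+|x|^2}/(4N))$, then $(P_\lambda)$ has exactly one solution for all small $\lambda>0$.
\item[$c)$] The conclusion of $b)$ also holds if $N\ge6$, $p=2^*-1$, $V=1+|x|^2$, $b=1$ and $a=\chi^{1+\gamma}$ with $\chi=e^{-|x|^2/2}$.
\end{itemize}
\end{theorem}

We add some comments on these results.
\begin{itemize}
\item[a)] In \cite{SAS} the two solutions lie in different components of the Nehari set. By Theorem \ref{T2} $c)$, this cannot persist up to the point of collapse.
\item[b)] The example in Theorem \ref{T3} $a)$ satisfies all the hypotheses of \cite{SAS}. There the number of solutions passes from infinity to one to zero as $\lambda$ crosses $\Lambda$.
\item[c)] Continuation of a stable branch up to a fold is the method of Crandall-Rabinowitz \cite{CR}, and it usually rests on convexity, which fails here when $b^-\neq0$. Our substitute is Lemma \ref{key}. Its closest precedent is the work of G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GL}, who proved uniqueness of the stable positive solution for non-singular superlinear indefinite problems; see also \cite{FL}.
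\item[d)] For singular problems in bounded domains, analytic bifurcation in spaces of functions comparable to a fixed profile was used by Bougherara-Giacomoni-Prashanth \cite{BGP}. Here we obtain the comparability without any regularity of $a$ and $b$.
\end{itemize}

The following picture illustrates Theorem \ref{T1}. The dashed part is not claimed to be a curve.
\begin{center}
\begin{tikzpicture}[scale=.55]
\draw[->] (0,0)--(9,0) node[below]{$\lambda$};
\draw[->] (0,0)--(0,4.8) node[left]{$\|u\|$};
\draw[thick] (0,0)..controls(1,.8)and(7,1)..(7,2.2)..controls(7,2.7)and(6.3,3)..(5.5,3.2);
\draw[thick,dashed] (5.5,3.2)..controls(4,3.6)and(2,3.9)..(0,4.1);
\draw[dotted] (7,2.2)--(7,0) node[below]{$\Lambda$};
\draw (4.5,.1)--(4.5,-.1) node[below]{$\lambda_*$};
\draw (3,1.3) node{$u_\lambda$};
\draw (3,4.2) node{$w_\lambda$};
\end{tikzpicture}
\end{center}

Section 2 removes the singularity and studies the linearized problem. Section 3 builds the stable branch. Section 4 treats $\lambda\ge\Lambda$, and Section 5 produces the second solution. The theorems are proved in Section 6.

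We use the following notation:
\begin{itemize}
\item $c$ and $C$ denote positive constants, $L=-\Delta+V$ and $u^\pm=\max\{\pm u,0\}$;
\item integrals are over $\R^N$, and with respect to $dx$ when no measure is shown;
\item inequalities between functions hold a.e.
\end{itemize}

\section{Weighted spaces associated to the singular term}

From now on we assume $(H)$ and $(A)$. We first construct a profile to which all solutions will be comparable. The approximation is that of Boccardo-Orsina \cite{BO}.

\begin{lemma}\label{profile}
There is a $z\in X$, bounded away from zero on compact sets, such that $az^{-\gamma}\psi\in L^1(\R^N)$ and
\begin{equation}\label{z}
(z,\psi)+\int|b|z^p\psi=\int az^{-\gamma}\psi\quad\mbox{for all }\psi\in X.
\end{equation}
\end{lemma}
\begin{proof}
Let $a_n=\min\{a,n\}1_{B_n}$. Minimizing a convex coercive functional, we find $z_n\in X$ with
$$Lz_n+|b||z_n|^{p-1}z_n=a_n(z_n^++1/n)^{-\gamma}.$$
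The test functions $z_n^-$, $(z_n-z_{n+1})^+$ and $(z_1-1/\inf V)^+$ show that $0\le z_n\le z_{n+1}$ and that $z_1$ is bounded. Since $z_1\ne0$, the weak Harnack inequality \cite[Theorem 8.18]{GT} bounds $z_1$ away from zero on compact sets.

If $\gamma<1$, then $\cA(u)\le C\|u\|^{1-\gamma}$ on $X$. Otherwise there would be $u_n$ of norm one with $\cA(u_n)\ge4^n$, and $\cA(\sum2^{-n}|u_n|)=\infty$. Testing with $z_n$ gives $\|z_n\|^2\le C\|z_n\|^{1-\gamma}$. If $\gamma\ge1$, we test with $z_n-\zeta$ and use $(z_n+1/n)^{-\gamma}(z_n-\zeta)\le\zeta^{1-\gamma}$ to get
$$\|z_n\|^2+\int|b|z_n^{p+1}\le(z_n,\zeta)+\int|b|z_n^p\zeta+\cA(\zeta),$$
and we apply Young's inequality. In both cases $(z_n)$ is bounded in $X$, so it increases to some $z\in X$, which is also its weak limit.

Since $az_1^{-\gamma}\in L^1_{loc}$, dominated convergence gives \eqref{z} for $\psi\in C_c^\infty$. By mollification it holds for bounded $\psi\in X$ with compact support. Any $0\le\psi\in X$ is the limit in $X$ of an increasing sequence of such functions, so monotone convergence ends the proof.
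\end{proof}

Set $H=\{v:zv\in X\}$, $\beta=\operatorname{sgn}b$ and
$$d\mu=az^{1-\gamma}dx,\qquad d\nu=|b|z^{p+1}dx,\qquad D(v,\xi)=\int z^2\nabla v\nabla\xi.$$
Both measures are finite, and $\mu$ has the same null sets as $dx$. Let $\nu^+$ be the restriction of $\nu$ to $\{b>0\}$.

\begin{lemma}\label{space}
For $v,\xi\in H$,
\begin{equation}\label{form}
\langle v,\xi\rangle:=D(v,\xi)+\int v\xi\,d\mu=(zv,z\xi)+\int v\xi\,d\nu.
\end{equation}
The norm $\|v\|_H=\langle v,v\rangle^{1/2}$ is equivalent to $\|zv\|$. The space $H$ embeds continuously into $L^{p+1}(\nu)$ and compactly into $L^2(\nu)$. If $g$ is Lipschitz and piecewise $C^1$, then $g(v)\in H$ for all $v\in H$.
\end{lemma}
\begin{proof}
Let $u\in C_c^\infty$ and $v=u/z$. Test \eqref{z} with $u^2/z$ and use $|\nabla u|^2-\nabla z\nabla(u^2/z)=z^2|\nabla v|^2$. This gives \eqref{form} with $\xi=v$. By the H\"older and Sobolev inequalities, $\int v^2d\nu\le C\|u\|^2$ and $\|v\|_{L^{p+1}(\nu)}\le C\|u\|$.

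If $u_n\in C_c^\infty$ and $u_n\to u$ in $X$, then $z\nabla v_n$ is a Cauchy sequence in $L^2$ and $v_n$ is a Cauchy sequence in $L^2(\mu)$. Along a subsequence they converge a.e.\ to $z\nabla v$ and $v$. So \eqref{form} follows by density and polarization.

Bounded sequences in $H$ have a.e.\ convergent subsequences, $\nu$ is finite and $p+1>2$. This gives the compactness. Finally, $v\nabla z=\nabla(zv)-z\nabla v\in L^2$. Hence $\nabla(zg(v))=g(v)\nabla z+g'(v)z\nabla v\in L^2$, and $|zg(v)|\le C(z+|zv|)$.
\end{proof}

In particular, $H$ contains the constants, and $E=H\cap L^\infty(\R^N)$ is a Banach algebra with the norm $\|v\|_H+\|v\|_\infty$. By the binomial series, each map $v\mapsto v^s$, $s\in\R$, is analytic from the open set
$$\cU=\{v\in E:\operatorname{ess\,inf}v>0\}$$
into $E$. By \eqref{form}, $u=zv$ solves $(P_\lambda)$ if and only if $0<v\in H$ solves
\begin{equation}\tag{$T_\lambda$}
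\langle v,\xi\rangle=\lambda\int v^{-\gamma}\xi\,d\mu+\int(v+\beta v^p)\xi\,d\nu\quad\mbox{for all }\xi\in H.
\end{equation}
We need two maximum principles for this form.

\begin{lemma}\label{mp}
Fix $r>(p+1)/(p-1)$.
\begin{itemize}
\item[$a)$] Let $y\in H$, $M\ge0$ and $f\in L^r(\nu)$. Suppose that $\langle y,\xi\rangle\le M\int\xi\,d\mu+\int f\xi\,d\nu$ whenever $\xi=(y-l)^+$ with $l\ge M$. Then $y\le M+C\|f\|_{L^r(\nu)}$.
\item[$b)$] Let $0\le y\in H$. Suppose that $D(y,\eta)+C\int y\eta\,d(\mu+\nu)\ge0$ for all $0\le\eta\in E$. Then $y=0$ or $y>0$.
\end{itemize}
\end{lemma}
\begin{proof}
$a)$ Since $\langle y,\xi\rangle=\|\xi\|_H^2+l\int\xi\,d\mu$, we have $\|\xi\|_H^2\le\int f\xi\,d\nu$. Put $n(l)=\nu\{y>l\}$. The embedding into $L^{p+1}(\nu)$ and H\"older's inequality give
$$n(l')\le\Big(\frac{C\|f\|_{L^r(\nu)}}{l'-l}\Big)^{p+1}n(l)^{p-(p+1)/r},\qquad l'>l\ge M.$$
The last exponent exceeds $1$. By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, $n(l)=0$ for $l=M+C\|f\|_{L^r(\nu)}$. For this $l$ we get $\|\xi\|_H=0$.

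$b)$ The choice $\eta=(y+\varepsilon)^{-1}$ gives $\int z^2|\nabla\log(1+y/\varepsilon)|^2\le C$, uniformly in $\varepsilon>0$. Suppose $|\{y=0\}|>0$. Then Poincar\'e's inequality bounds $\log(1+y/\varepsilon)$ in $L^2(B_R)$ for each large $R$. Letting $\varepsilon\to0$, we get $y=0$.
\end{proof}

Put $t_\lambda=\min\{1,\lambda^{1/(1+\gamma)}\}$. The next result removes the singularity.

\begin{proposition}\label{bounds}
Every solution $v$ of $(T_\lambda)$ lies in $\cU$. More precisely, $v\ge t_\lambda$, and there is an $\varepsilon_0>0$, independent of $\lambda$ and $v$, such that
$$l\ge\max\{1,\lambda\}\quad\mbox{and}\quad\int\big((v-l)^+\big)^{p+1}d\nu\le\varepsilon_0\quad\mbox{imply}\quad v\le2l.$$
The same holds for non-negative solutions of the equation obtained on replacing $v^{-\gamma}$ by $\max\{v,t_\lambda/2\}^{-\gamma}$ and $\beta v^p$ by any function $g$ with $|g|\le v^p$.
\end{proposition}
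\begin{proof}
We treat both equations together, with $g=\beta v^p$ in the first. Let $\xi=(t_\lambda-v)^+$. Where $\xi>0$, the singular term is at least $\lambda t_\lambda^{-\gamma}\ge t_\lambda$, and $v+g\ge0$. Hence $-D(\xi,\xi)=D(v,\xi)\ge\int\xi^2d\mu$, and so $\xi=0$.

Now let $l_j=(2-2^{-j})l$, $\xi_j=(v-l_j)^+$ and $Y_j=\int\xi_j^{p+1}d\nu$. On $\{v>l_{j+1}\}$ we have $\lambda v^{-\gamma}\le l_{j+1}$, $v+g\le2v^p$ and $v\le2^{j+2}\xi_j$. Testing with $\xi_{j+1}$ gives
$$\|\xi_{j+1}\|_H^2\le2^{1+p(j+2)}Y_j,\qquad\mbox{so that}\qquad Y_{j+1}\le C^{j+1}Y_j^{(p+1)/2}.$$
Since $(p+1)/2>1$, we get $Y_j\to0$ if $Y_0$ is small enough. Thus $(v-2l)^+=0$ $\nu$-a.e. Testing with this function shows that it is zero in $H$.
\end{proof}

\begin{lemma}\label{conv}
Let $v_n$ solve $(T_{\lambda_n})$, with $\lambda_n\to\lambda>0$, $v_n\rightharpoonup v$ in $H$ and $v_n\to v$ in $L^{p+1}(\nu^+)$. Then $v$ solves $(T_\lambda)$ and $v_n\to v$ in $E$. Under $(K)$, the convergence in $L^{p+1}(\nu^+)$ follows from the weak one.
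\end{lemma}
\begin{proof}
We have $v_n\ge t>0$ for some constant $t$, and $v_n\to v$ a.e.\ along subsequences. So we may pass to the limit in the equation. Put $y_n=v_n-v$ and $M_n=|\lambda_n-\lambda|t^{-\gamma}$. Since $s^{-\gamma}$ and $-s^p$ are decreasing,
$$\|zy_n\|^2\le M_n\int|y_n|\,d\mu+\int(v_n^p-v^p)y_n\,d\nu^+\to0.$$
Hence $v_n\to v$ in $L^{p+1}(\nu)$, and Proposition \ref{bounds} bounds $(v_n)$ in $L^\infty$. It follows that $f_n=y_n+\beta(v_n^p-v^p)\to0$ in $L^r(\nu)$. Lemma \ref{mp} $a)$, applied to $\pm y_n$ with $M_n$ and $\pm f_n$, gives $\|y_n\|_\infty\to0$.
\end{proof}

For $\lambda>0$ and $v\in\cU$, consider the bounded symmetric form on $H$
\begin{align*}
Q(\xi,\eta)&=\langle\xi,\eta\rangle+\gamma\lambda\int v^{-\gamma-1}\xi\eta\,d\mu-\int(1+p\beta v^{p-1})\xi\eta\,d\nu\\
&=(z\xi,z\eta)+\gamma\lambda\int v^{-\gamma-1}\xi\eta\,d\mu-p\int\beta v^{p-1}\xi\eta\,d\nu,
\end{align*}
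and let $\kappa=\inf\{Q(\xi,\xi):\int\xi^2d\nu=1\}$. A solution $zv$ is stable exactly when $\kappa\ge0$, and then we also call $v$ stable. We call it \emph{strictly stable} if $\kappa>0$. Since $Q(\xi,\xi)\ge\|\xi\|_H^2-C\int\xi^2d\nu$, this means that $Q$ is coercive. The form $Q$ depends continuously on $(\lambda,v)$. So stability is a closed condition and strict stability is an open one.

Define $G_\mu$ and $G_\nu$ by $\langle G_\mu f,\xi\rangle=\int f\xi\,d\mu$ and $\langle G_\nu f,\xi\rangle=\int f\xi\,d\nu$. By Lemma \ref{mp} $a)$, the operators $G_\mu:L^\infty\to E$ and $G_\nu:L^r(\nu)\to E$ are bounded. Thus the solutions of $(T_\lambda)$ are the zeros of the analytic map
$$\cF:(0,\infty)\times\cU\to E,\qquad\cF(\lambda,v)=v-\lambda G_\mu(v^{-\gamma})-G_\nu(v+\beta v^p),$$
and $\langle\partial_v\cF\xi,\eta\rangle=Q(\xi,\eta)$.

\begin{lemma}\label{linear}
The number $\kappa$ is a simple eigenvalue of $Q$ with respect to $\nu$, with an eigenfunction $0<\varphi\in H$. If $\kappa>0$, then $\partial_v\cF$ is an isomorphism of $E$. If $\kappa=0$, then $\varphi\in E$, and $\partial_v\cF$ has kernel $\R\varphi$ and range $Y=\{g\in E:\langle g,\varphi\rangle=0\}$.
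\end{lemma}
\begin{proof}
The infimum is attained, by the compact embedding into $L^2(\nu)$. If $\xi$ is an eigenfunction for $\kappa$, then the non-negative quadratic form $Q(\eta,\eta)-\kappa\int\eta^2d\nu$ vanishes at $\eta=\xi^\pm$. So $\xi^\pm$ solve the eigenvalue equation, and $\xi$ has a strict sign by Lemma \ref{mp} $b)$. In particular $\int\xi\,d\mu\neq0$, which proves simplicity.

Put $m=\gamma\lambda v^{-\gamma-1}$. The operator $\xi\mapsto\xi+G_\mu(m\xi)$ is invertible on $H$ by the Lax-Milgram theorem. If $\xi+G_\mu(m\xi)=g\in E$, then $y=\xi-g$ satisfies $\langle y,\eta\rangle+\int my\eta\,d\mu=-\int mg\eta\,d\mu$. So $|y|\le\|mg\|_\infty$ by Lemma \ref{mp} $a)$, and the operator is invertible on $E$. The rest of $\partial_v\cF$ is compact, because $E$ embeds compactly into $L^r(\nu)$. Hence $\partial_v\cF$ is Fredholm of index zero.

If $\kappa>0$, it is injective. If $\kappa=0$, its range lies in $Y$, and $1\notin Y$. So its kernel is non-trivial, and it is contained in $\R\varphi$. The assertions follow.
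\end{proof}

\section{Stable solutions on the interval $0<\lambda<\Lambda$}

In the variable $u^{1-p}$, the expression $u^{-p}(Lu-\lambda au^{-\gamma})$ is concave, and the equation says that it equals $b$. The following identity is the weak form of this observation. Let
$$h(\tau)=\tau^q-q\tau+q-1,\qquad\tau>0.$$
This function is positive except at $\tau=1$.

\begin{lemma}\label{key}
Let $v$ solve $(T_\lambda)$ and let $\tilde v$ solve $(T_{\tilde\lambda})$. Put $\rho=\tilde v/v$, $\tau=\rho^{1-p}$ and $\sigma=v(1-\tau)$, and let $Q$ be the form at $(\lambda,v)$. Then, for all $\eta\in E$,
\begin{equation}\label{id}
\frac{Q(\sigma,\eta)}{p-1}=p\int z^2v\rho^{-p-1}|\nabla\rho|^2\eta+\int v^{-\gamma}\big(\lambda h(\tau)+(\tilde\lambda-\lambda)\tau^q\big)\eta\,d\mu.
\end{equation}
\end{lemma}
\begin{proof}
By Proposition \ref{bounds}, $\rho$, $\tau$ and $\sigma$ lie in $E$. The partial derivatives of $\sigma=v-v^p\tilde v^{1-p}$ with respect to $v$ and $\tilde v$ are $\sigma_1=1-p\tau$ and $\sigma_2=(p-1)\rho^{-p}$. They satisfy
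\begin{gather*}
v\sigma_1+\tilde v\sigma_2=\sigma,\qquad v^p\sigma_1+\tilde v^p\sigma_2=pv^{p-1}\sigma,\qquad\sigma_1\nabla v+\sigma_2\nabla\tilde v=\nabla\sigma,\\
\nabla v\nabla\sigma_1+\nabla\tilde v\nabla\sigma_2=-p(p-1)v\rho^{-p-1}|\nabla\rho|^2.
\end{gather*}
Test the equation of $v$ with $\sigma_1\eta$, test that of $\tilde v$ with $\sigma_2\eta$, and add. We obtain
\begin{align*}
\langle\sigma,\eta\rangle-\int(1+p\beta v^{p-1})\sigma\eta\,d\nu={}&p(p-1)\int z^2v\rho^{-p-1}|\nabla\rho|^2\eta\\
&+\int v^{-\gamma}\big(\lambda(1-p\tau)+(p-1)\tilde\lambda\tau^q\big)\eta\,d\mu.
\end{align*}
Adding $\gamma\lambda\int v^{-\gamma}(1-\tau)\eta\,d\mu$ to both sides gives \eqref{id}.
\end{proof}

\begin{corollary}\label{order}
Let $(\lambda,v)\ne(\tilde\lambda,\tilde v)$ be solutions with $\lambda\le\tilde\lambda$.
\begin{itemize}
\item[$a)$] If $v$ is stable, then $\tilde v>v$.
\item[$b)$] If $\tilde v\ge v$, then $v$ is strictly stable.
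\end{itemize}
In particular, $(T_\lambda)$ has at most one stable solution.
\end{corollary}
\begin{proof}
We have $\tilde v\neq v$, since otherwise the equations give $\tilde\lambda=\lambda$. The function $\sigma$ has the sign of $\tilde v-v$. By \eqref{id} and truncation of $\eta$,
\begin{equation}\label{ineq}
Q(\sigma,\eta)\ge(p-1)\lambda\int v^{-\gamma}h(\tau)\eta\,d\mu\quad\mbox{for all }0\le\eta\in H.
\end{equation}
If $v$ is stable, then $Q(\sigma,\sigma^-)=-Q(\sigma^-,\sigma^-)\le0$. As $h(\tau)>0$ where $\sigma^->0$, we get $\sigma^-=0$. Lemma \ref{mp} $b)$ then gives $\sigma>0$, which is $a)$. For $b)$, take $\eta=\varphi$ to get $\kappa\int\sigma\varphi\,d\nu>0$, with $\sigma\ge0$.
\end{proof}

Let $F_\lambda$ be the primitive of $\max\{s,t_\lambda/2\}^{-\gamma}$ on $\R$ that equals $s^{1-\gamma}/(1-\gamma)$ for $s\ge t_\lambda/2$ (or $\log s$ if $\gamma=1$). Define $I_\lambda\in C^1(H)$ by
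$$I_\lambda(v)=\frac12\|zv\|^2-\lambda\int F_\lambda(v)\,d\mu-\frac1{p+1}\int\beta(v^+)^{p+1}d\nu.$$
Critical points of $I_\lambda$ are non-negative, as the test function $v^-$ shows. By Proposition \ref{bounds}, they are exactly the solutions of $(T_\lambda)$.

\begin{lemma}\label{small}
There is an $R>0$ such that every solution with $\|zv\|\le R$ is strictly stable. For small $\lambda>0$ there is such a solution, with $\|zv\|\le C\lambda^{1/(1+\gamma)}$.
\end{lemma}
\begin{proof}
Choose $R$ so that $p\int|b||u|^{p-1}\psi^2\le\frac12\|\psi\|^2$ whenever $\|u\|\le R$ and $\psi\in X$. The first assertion follows. On the ball $\|zv\|\le R$ the functional $I_\lambda$ is convex, so it attains its minimum there. On this ball, for $\lambda\le1$,
$$I_\lambda(v)-I_\lambda(0)\ge\tfrac14\|zv\|^2-C\lambda^{1/(1+\gamma)}\|zv\|.$$
Hence the minimizer satisfies the stated bound, and it is interior for small $\lambda$.
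\end{proof}

We now define
$$\Lambda=\sup\{\ell>0:(T_\lambda)\mbox{ has a strictly stable solution for every }0<\lambda<\ell\}.$$
For $\lambda<\Lambda$, denote this solution by $v_\lambda$ and put $u_\lambda=zv_\lambda$. By Corollary \ref{order}, Lemma \ref{linear} and the implicit function theorem, $\lambda\mapsto v_\lambda\in E$ is increasing and analytic on $(0,\Lambda)$.

Approximating the indicator of a bounded subset of $\{b>0\}$, we find $0\le\psi\in C_c^\infty$ with $\cB(\psi)>0$. We fix $\phi=\psi/z\in E$, so that $\int\beta\phi^{p+1}d\nu>0$.

\begin{proposition}\label{finite}
The number $\Lambda$ is finite.
\end{proposition}
\begin{proof}
Following Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN}, we test $(T_\lambda)$ with $\phi^{p+1}v_\lambda^{-p}$. By Young's inequality,
$$\lambda\int\phi^{p+1}v_\lambda^{-p-\gamma}d\mu+\int\beta\phi^{p+1}d\nu\le\frac{(p+1)^2}{4p}\int z^2\phi^{p-1}v_\lambda^{1-p}|\nabla\phi|^2+\int\phi^{p+1}v_\lambda^{1-p}d\mu.$$
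Suppose $\Lambda=\infty$. For $\lambda\ge1$ we have $v_\lambda\ge1$, so the right-hand side is bounded. The first term on the left then forces $v_\lambda\uparrow\infty$ a.e.\ on $\{\phi>0\}$. By dominated convergence the right-hand side tends to zero, which contradicts the choice of $\phi$.
\end{proof}

\section{Uniqueness for $\lambda=\Lambda$ and non-existence for $\lambda>\Lambda$}

A solution $u$ satisfies $\|u\|^2=\lambda\cA(u)+\cB(u)$. If it is stable, the choice $\psi=u$ in the definition gives the two equivalent inequalities
\begin{equation}\label{stab}
(p-1)\|u\|^2\le(p+\gamma)\lambda\cA(u),\qquad(p+\gamma)\cB(u)\le(1+\gamma)\|u\|^2.
\end{equation}

\begin{proposition}\label{extremal}
As $\lambda\uparrow\Lambda$, $v_\lambda$ converges in $E$ to a solution $v_\Lambda$ of $(T_\Lambda)$ with $\kappa=0$. There is no other solution $(\lambda,v)$ with $\lambda\ge\Lambda$.
\end{proposition}
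\begin{proof}
We have $\cA(u_\lambda)\le t_\lambda^{-\gamma}\int v_\lambda\,d\mu\le C\|u_\lambda\|$ for $\lambda\ge\Lambda/2$. So $v_\lambda$ stays bounded in $H$, by \eqref{stab}. It increases to some $v_\Lambda\in H$, and it converges weakly in $H$ and, by domination, strongly in $L^{p+1}(\nu)$. By Lemma \ref{conv}, $v_\Lambda$ is a solution and the convergence holds in $E$. Thus $v_\Lambda$ is stable.

If it were strictly stable, the implicit function theorem would give strictly stable solutions beyond $\Lambda$. So $\kappa=0$. Finally, another solution with $\lambda\ge\Lambda$ would lie above $v_\Lambda$ by Corollary \ref{order} $a)$. Then $v_\Lambda$ would be strictly stable by Corollary \ref{order} $b)$, which is false.
\end{proof}

From now on, $\varphi\in E$ is the positive eigenfunction at $(\Lambda,v_\Lambda)$, and $U=u_\Lambda=zv_\Lambda$, $e=z\varphi$.

\begin{proposition}\label{fold}
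Item $c)$ of Theorem \ref{T1} holds with
$$c_0=\frac{p\int Ue\,|\nabla(e/U)|^2+\frac12(p+\gamma)(1+\gamma)\Lambda\int aU^{-\gamma-2}e^3}{\int aU^{-\gamma}e}.$$
\end{proposition}
\begin{proof}
Consider $\cF(\lambda,v_\Lambda+s\varphi+y)=0$ with $y\in Y$. At $(\Lambda,v_\Lambda)$ we have $\langle\partial_\lambda\cF,\varphi\rangle=-\int v_\Lambda^{-\gamma}\varphi\,d\mu\ne0$. By Lemma \ref{linear}, the derivative with respect to $(\lambda,y)$ is therefore an isomorphism of $\R\times Y$ onto $E$, and the derivative with respect to $s$ is zero. So the solutions near $(\Lambda,v_\Lambda)$ in $\R\times E$ form an analytic curve $(\lambda(s),v(s))$, with
$$\lambda(s)=\Lambda+O(s^2),\qquad v(s)=v_\Lambda+s\varphi+O(s^2).$$
By Lemma \ref{conv}, this curve contains all solutions in some neighborhood of $(\Lambda,v_\Lambda)$ in $\R\times H$.

Apply \eqref{id} with $v=v_\Lambda$, $\tilde v=v(s)$ and $\eta=\varphi$. The left-hand side is zero. With $\omega=\varphi/v_\Lambda=e/U$, we have in $E$
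$$\rho=1+s\omega+O(s^2),\qquad h(\tau)=\tfrac12(p+\gamma)(1+\gamma)s^2\omega^2+O(s^3).$$
Substitution gives $\Lambda-\lambda(s)=c_0s^2+O(s^3)$.
\end{proof}

\section{Multiplicity of solutions on the whole interval $0<\lambda<\Lambda$}

The functional $I_\lambda$ need not be of class $C^2$. Nevertheless, strict stability gives a local minimum.

\begin{lemma}\label{locmin}
For $0<\lambda<\Lambda$ there is a $c>0$ such that $I_\lambda(v_\lambda+\xi)\ge I_\lambda(v_\lambda)+c\|z\xi\|^2$ for all small $\xi\in H$.
\end{lemma}
\begin{proof}
Write $v=v_\lambda$ and $P(\xi)=F_\lambda(v)+F_\lambda'(v)\xi-F_\lambda(v+\xi)$. Then $P\ge0$, as $F_\lambda$ is concave. Since $I_\lambda'(v)=0$ and the last term of $I_\lambda$ is of class $C^2$,
$$I_\lambda(v+\xi)-I_\lambda(v)=\frac12\|z\xi\|^2+\lambda\int P(\xi)\,d\mu-\frac p2\int\beta v^{p-1}\xi^2d\nu+o(\|z\xi\|^2).$$
If the lemma fails, there are $s_n\downarrow0$ and $\eta_n$ with $\|z\eta_n\|=1$ and $\limsup s_n^{-2}(I_\lambda(v+s_n\eta_n)-I_\lambda(v))\le0$. We may assume that $\eta_n\to\eta$ weakly in $H$, strongly in $L^2(\nu)$ and a.e. Since $v\ge t_\lambda$, we have $s_n^{-2}P(s_n\eta_n)\to\frac\gamma2v^{-\gamma-1}\eta^2$ a.e. Fatou's lemma gives
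$$(1-\|z\eta\|^2)+Q(\eta,\eta)\le0.$$
Both terms are non-negative, so $\|z\eta\|=1$ and $Q(\eta,\eta)=0$. This contradicts strict stability.
\end{proof}

\begin{lemma}\label{PS}
If $(K)$ holds, then $I_\lambda$ satisfies the Palais-Smale condition.
\end{lemma}
\begin{proof}
Since $F_\lambda'$ is bounded,
\begin{equation}\label{AR}
I_\lambda(v)-\frac1{p+1}I_\lambda'(v)v\ge\frac{p-1}{2(p+1)}\|zv\|^2-C\|zv\|-C,
\end{equation}
with $C$ uniform for $\lambda$ in compact subsets of $(0,\infty)$. So a Palais-Smale sequence $(v_n)$ is bounded, and we may assume $v_n\rightharpoonup v$. By monotonicity,
$$\|z(v_n-v)\|^2\le(I_\lambda'(v_n)-I_\lambda'(v))(v_n-v)+\int\big((v_n^+)^p-(v^+)^p\big)(v_n-v)\,d\nu^+.$$
The right-hand side tends to zero by $(K)$.
\end{proof}

\begin{proposition}\label{second}
Assume $(K)$. For $0<\lambda<\Lambda$, choose any $m\le I_\lambda(v_\lambda)$. Let $\Gamma_\lambda$ be the set of continuous paths in $H$ from $v_\lambda$ to $\{I_\lambda<m\}$, and let
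$$c_\lambda=\inf_{\pi\in\Gamma_\lambda}\max_\pi I_\lambda.$$
Then $(T_\lambda)$ has a solution $\tilde v_\lambda>v_\lambda$ with $I_\lambda(\tilde v_\lambda)=c_\lambda>I_\lambda(v_\lambda)$. These solutions stay bounded in $H$ as $\lambda\uparrow\Lambda$.
\end{proposition}
\begin{proof}
We have $I_\lambda(s\phi)\to-\infty$ as $s\to\infty$. So the segment from $v_\lambda$ to $0$, followed by a long piece of the ray through $\phi$, belongs to $\Gamma_\lambda$. On this path $I_\lambda\le C$, uniformly for $\Lambda/2\le\lambda<\Lambda$. By Lemma \ref{locmin}, $c_\lambda>I_\lambda(v_\lambda)$. By Lemma \ref{PS} and the mountain pass theorem \cite{AR}, $c_\lambda$ is a critical value. The ordering follows from Corollary \ref{order}, and the bound from \eqref{AR}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Items $a)$, $b)$ and $c)$ are contained in Section 3 and Propositions \ref{extremal} and \ref{fold}. For $d)$, put $w_\lambda=z\tilde v_\lambda$. It is not stable, so $\|w_\lambda\|>R$ by Lemma \ref{small}.

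By Lemma \ref{conv} and uniqueness at $\Lambda$, every bounded sequence of solutions with $\lambda_n\to\Lambda$ converges to $u_\Lambda$ in $X$. Hence $w_\lambda\to u_\Lambda$. For the same reason, when $\lambda$ is close to $\Lambda$, all solutions of norm at most $M$ lie on the curve in $c)$. Since $c_0>0$, this curve has exactly two points for each such $\lambda<\Lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Here $F_\lambda(s)\ge s^{1-\gamma}/(1-\gamma)$ for $s\ge0$. Hence $I_\lambda(v)\le\Phi_\lambda(zv)$ for $v\ge0$, with equality if $v\ge t_\lambda$.

$a)$ Let $\tilde v>v=v_\lambda$ be another solution of $(T_\lambda)$. For $0\le\theta\le1$, consider the power mean
$$M=\big((1-\theta)v^{1-p}+\theta\tilde v^{1-p}\big)^{-1/(p-1)}\in\cU.$$
It is concave and $1$-homogeneous in $(v,\tilde v)$, with partial derivatives $M_1=(1-\theta)M^pv^{-p}$ and $M_2=\theta M^p\tilde v^{-p}$. Let $0<\eta\in E$. Test the two equations with $M_1\eta$ and $M_2\eta$, and add. Concavity gives $\nabla v\nabla M_1+\nabla\tilde v\nabla M_2\le0$, so
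$$\langle M,\eta\rangle\ge\lambda\int M^p\big((1-\theta)v^{-p-\gamma}+\theta\tilde v^{-p-\gamma}\big)\eta\,d\mu+\int(M+\beta M^p)\eta\,d\nu.$$
For $0<\theta<1$ the first parenthesis exceeds $M^{-p-\gamma}$, because $s^q$ is strictly convex. Thus $I_\lambda'(M)\eta>0$. Taking $\eta=\partial_\theta M>0$ and integrating in $\theta$, we get $I_\lambda(\tilde v)>I_\lambda(v)$.

Next, $\frac d{ds}\Phi_\lambda(su_\lambda)=s^{-\gamma}(g(s)-g(1))$, where $g(s)=s^{1+\gamma}\|u_\lambda\|^2-s^{p+\gamma}\cB(u_\lambda)$. By \eqref{stab}, $g$ is strictly increasing on $(0,1]$. Therefore
\begin{equation}\label{ray}
\Phi_\lambda(su_\lambda)<0\quad\mbox{for }0<s\le1.
\end{equation}
Finally, $\frac d{d\lambda}\Phi_\lambda(u_\lambda)=-\cA(u_\lambda)/(1-\gamma)<0$.

$b)$ Take $m=\Phi_\Lambda(u_\Lambda)$ in Proposition \ref{second} for all $\lambda$. Since $I_\lambda(v^+)\le I_\lambda(v)$, we may use only non-negative paths. Let $\lambda<\lambda'<\Lambda$. For $s\ge0$ we have $0<F_\lambda(0)\le F_\lambda(s)\le F_{\lambda'}(s)$. So $I_{\lambda'}\le I_\lambda-\delta$ on non-negative functions, for some $\delta>0$. On the arc $\{v_\ell:\lambda\le\ell\le\lambda'\}$,
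$$I_{\lambda'}(v_\ell)\le\Phi_\ell(u_\ell)\le\Phi_\lambda(u_\lambda)<c_\lambda.$$
Joining this arc to the paths of $\Gamma_\lambda$, we obtain $c_{\lambda'}<c_\lambda$.

A direct computation from \eqref{nehari} shows that
$$\hat\lambda=\inf_{\psi\ge0,\ \cB(\psi)>0}\ \max_{s>0}\frac{(1-\gamma)\big(\frac12\|s\psi\|^2-\frac1{p+1}\cB(s\psi)\big)}{\cA(s\psi)}.$$
So for $\lambda>\hat\lambda$ there is a $\psi\ge0$ with $\cB(\psi)>0$ and $\Phi_\lambda(s\psi)<0$ for all $s>0$. Also $I_\lambda(0)<0$. By \eqref{ray}, $I_\lambda<0$ on the path from $v_\lambda$ to $0$ and then along the ray through $\psi/z$. Hence $c_\lambda<0$.

$c)$ Put $\omega=e/U\in E$, $d\mu_1=\Lambda aU^{1-\gamma}dx$ and $d\nu_1=bU^{p+1}dx$. For $y_1,y_2\in E$, testing the equation of $U$ with $Uy_1y_2$ gives
\begin{equation}\label{gs}
(Uy_1,Uy_2)=\int U^2\nabla y_1\nabla y_2+\int y_1y_2\,d(\mu_1+\nu_1).
\end{equation}
So the equation $Q(\varphi,\cdot)=0$ becomes
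\begin{equation}\label{om}
\int U^2\nabla\omega\nabla y+(1+\gamma)\int\omega y\,d\mu_1=(p-1)\int\omega y\,d\nu_1\quad\mbox{for all }y\in E.
\end{equation}
Let $\alpha=1/(p+1)$ and $\psi=U\omega^\alpha$. With $y=1$ we find $\cB(\psi)=k\int\omega\,d\mu_1>0$. With $y=(\omega+\varepsilon)^{2\alpha-1}$ and $\varepsilon\to0$, we find
$$J:=\int U^2\omega^{2\alpha-2}|\nabla\omega|^2<\infty,\qquad\int\omega^{2\alpha}d\nu_1=k\int\omega^{2\alpha}d\mu_1-\alpha J.$$
Now take $y_1=y_2=(\omega+\varepsilon)^\alpha$ in \eqref{gs} and let $\varepsilon\to0$. This shows that $\psi\in X$ and
$$\|\psi\|^2\le q\int\omega^{2\alpha}d\mu_1-\alpha(1-\alpha)J.$$
Since $2\alpha q=\alpha(1-\gamma)+k$, H\"older's inequality gives
$$\Big(\int\omega^{2\alpha}d\mu_1\Big)^q\le\int\omega^{\alpha(1-\gamma)}d\mu_1\,\Big(\int\omega\,d\mu_1\Big)^k=\Lambda\cA(\psi)\Big(\frac{\cB(\psi)}k\Big)^k.$$
By \eqref{nehari}, $\lambda_*\le\Lambda$, with strict inequality if $J>0$.

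If $J=0$, then $\omega$ is constant and \eqref{om} gives $\nu_1=k\mu_1$. This means that $b>0$ and $U=(k\Lambda a/b)^{1/(p+\gamma)}$, which $(D)$ excludes. If $J>0$, then $v_\Lambda\notin\R\varphi$, so $\frac{d^2}{dt^2}\Phi_\Lambda(tU)|_{t=1}=Q(v_\Lambda,v_\Lambda)>0$. By continuity this persists along the fold.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
In all three cases $a\in L^{2/(1+\gamma)}(\R^N)$ and $a\le1\le V$. Testing \eqref{z} with $(z-1)^+$ gives $z\le1$. So all solutions are bounded, by Proposition \ref{bounds}.

$a)$ Fix $\lambda<\Lambda$. We combine a barrier of Keller-Osserman type with a penalization in the spirit of del Pino-Felmer \cite{DF}. Let $R_j=2\pi j+4\pi/3$ and $B=B_{R_j+1}$. Then $b\le-1/2$ on the annulus $R_j\le|x|\le R_j+1$.

\smallskip\noindent\textbf{Step 1.} \emph{A supersolution in $B$ that blows up on $\partial B$.} With $s=|x|-R_j$, put
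$$\theta=A_0(s^+)^{N+3}(1-s)^{-2/(p-1)}\in C^2(B).$$
On the annulus, $\Delta\theta\le C_1\theta/\min\{s,1-s\}^2$, with $C_1$ independent of $A_0$ and $j$. Fix $A_0$ so that $(A_02^{-N-3})^{p-1}\ge2C_1$. For large $j$ we then have:
\begin{itemize}
\item $\Delta\theta\le\frac12\theta^p\le b^-\theta^p$ if $1/2\le s<1$;
\item $\Delta\theta\le R_j^2\theta\le V\theta$ if $\sqrt{C_1}/R_j\le s\le1/2$;
\item $\Delta\theta\le CR_j^{-N-1}$ if $0<s\le\sqrt{C_1}/R_j$.
\end{itemize}
Since $U$ is bounded, $aU^{-\gamma}\ge cR_j^{-N}$ on the annulus. Hence $L\theta+b^-\theta^p\ge-(\Lambda-\lambda)aU^{-\gamma}$ in $B$ for large $j$. As $(U+\theta)^p\ge U^p+\theta^p$, the function $\bar u=U+\theta$ satisfies
\begin{equation}\label{super}
L\bar u+b^-\bar u^p\ge\lambda a\bar u^{-\gamma}+b^+U^p\quad\mbox{in }B.
\end{equation}

\noindent\textbf{Step 2.} \emph{A solution below $U$ in $B_{R_j}$.} On $B\cap\{b>0\}$, replace the nonlinearity $(v^+)^p$ by $\min\{v^+,v_\Lambda\}^p$, and call the resulting functional $I^j$. Then $I^j\ge I_\lambda$, with equality at $v_\lambda$, so Lemma \ref{locmin} holds for $I^j$. The proof of Lemma \ref{PS} applies, because the new term is bounded. Moreover, $I^j\to-\infty$ along a ray of functions supported in $\{b>0\}\setminus\overline B$. The mountain pass theorem gives a critical point $v_j\ne v_\lambda$, and Proposition \ref{bounds} gives $t_\lambda\le v_j\le C_j$.

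The bounded function $W=zv_j$ satisfies $LW+b^-W^p\le\lambda aW^{-\gamma}+b^+U^p$ in $B$. Subtract \eqref{super} and test with $(W-\bar u)^+$, which has compact support in $B$. We get $W\le\bar u$ in $B$. So $v_j\le v_\Lambda$ in $B_{R_j}$, a set that contains $B\cap\{b>0\}$. Thus the modification is inactive and $v_j$ solves $(T_\lambda)$.

\smallskip\noindent\textbf{Step 3.} \emph{The sequence $(v_j)$ is unbounded.} Otherwise, by Lemma \ref{conv}, a subsequence converges in $E$ to a solution $v\le v_\Lambda$ of $(T_\lambda)$. By Corollary \ref{order} $b)$, $v$ is stable, so $v=v_\lambda$. This is impossible, since $v_\lambda$ is an isolated solution by Lemma \ref{linear}.

\medskip
$b)$ and $c)$ In both cases $\chi\le1$ and $\frac12\chi\le L\chi\le C\chi$. For small $c>0$, the function $c\chi$ is a subsolution of \eqref{z}, so testing with $(c\chi-z)^+$ gives $z\ge c\chi$. By Proposition \ref{bounds}, every solution $w$ with $\lambda\le1$ satisfies
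\begin{equation}\label{decay}
\lambda aw^{-\gamma}\le C\lambda^{1/(1+\gamma)}\chi.
\end{equation}
As $\lambda\downarrow0$, $v_\lambda$ decreases and tends to zero in $H$. Lemma \ref{mp} $a)$, with $M=\lambda t_\lambda^{-\gamma}$ and $f=v_\lambda+\beta v_\lambda^p$, then gives $\|u_\lambda\|_\infty\to0$.

Let $w$ be any solution, and put $u=u_\lambda$ and $y=w-u\ge0$. Testing the difference of the equations with $\chi$, we get
$$\frac12\int\chi y\le C\|u\|_\infty^{p-1}\int\chi y+C\int\chi y^p.$$
Put $n=p+1$ in case $b)$ and $n=2$ in case $c)$. Then $n\ge p$, so $y^p\le\delta y+C_\delta y^n$ for every $\delta>0$. For small $\lambda$ it follows that
\begin{equation}\label{up}
\int\chi y\le C\int\chi y^n,
\end{equation}
with $C$ independent of $\lambda$ and $w$.

In case $b)$, \eqref{decay} shows that $w\in H^2(\R^N)$. Testing with $\partial_1w$ and integrating by parts gives
$$\frac1{p+1}\int(\partial_1b)w^{p+1}=-\frac\lambda{1-\gamma}\int(\partial_1a)w^{1-\gamma},$$
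where $\partial_1b\ge c\chi$ and $|\partial_1a|\le Ca$. In case $c)$, $w\in W^{2,r}_{loc}$ for all finite $r$. Multiply the equation by $\vartheta(x/R)\,x\cdot\nabla w$, where $\vartheta$ is a cut-off function, and let $R\to\infty$. Together with $\|w\|^2=\lambda\cA(w)+\cB(w)$, this gives the Pohozaev identity
$$\int(1+2|x|^2)w^2=\frac\lambda{1-\gamma}\int\Big(N-\frac{(N-2)(1-\gamma)}2-(1+\gamma)|x|^2\Big)aw^{1-\gamma}.$$

In each case, subtract the same identity for $u$. Use $w^n-u^n\ge y^n$, $0\le w^{1-\gamma}-u^{1-\gamma}\le(1-\gamma)u^{-\gamma}y$ and \eqref{decay}. The result is
$$\int\chi y^n\le C\lambda\int au^{-\gamma}y\le C\lambda^{1/(1+\gamma)}\int\chi y.$$
Together with \eqref{up}, this forces $y=0$ for small $\lambda$.
\end{proof}

\end{document}
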